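# Cusp structure of the chart of tori for two forced coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the frequency–amplitude plane of two dissipatively coupled phase oscillators, one of which is driven by a harmonic force. The domain of three-frequency tori is shown to leave a corner of the complete synchronization region as a cusp. Its width is asymptotically proportional to $|\Omega-\Omega_c|^\kappa$, where $\kappa\ge 7/2+2\sqrt2$ is an explicit algebraic function of the ratio of detuning to coupling. Across the cusp, the winding number converges to a limit function. Except for one value of the corner amplitude, we prove that this function has a plateau at every rational number between 0 and 1. Mode locking is dense among all parameters with winding number in this range. We also prove the amplitude threshold for three-frequency tori, and show that the force can lock the undriven oscillator alone even when the autonomous oscillators are mutually locked.

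## 1. Introduction

Two coupled self-oscillators under a periodic force form one of the simplest systems with three competing frequencies [1]. In the phase approximation the motion is a flow on a two-dimensional torus. Equilibria correspond to complete synchronization, closed trajectories to two-frequency tori, and dense trajectories to three-frequency tori.

Bifurcations of such flows, including fans of resonance tongues, were described by Baesens, Guckenheimer, Kim and MacKay [2]. Baesens and MacKay [3] analyzed two weakly coupled saddle-node bifurcations on invariant circles, assuming nonzero linear coupling coefficients. Ashwin, Postlethwaite and Sieber [4] recently studied the local unfolding of two interacting saddle-nodes.

The phase equations of the forced pair were obtained by Anishchenko, Astakhov and Vadivasova [5]. The work closest to ours is that of Kuznetsov, Sataev and Turukina [6], see also [7]. They found the complete synchronization region analytically and charted the rest of the parameter plane numerically. For mutually locked oscillators they reached three conclusions:

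- three-frequency tori appear only above a threshold amplitude;
- these tori and a system of resonances emerge from the corners of the synchronization region, which they compared with the fans of [2];
- the second oscillator cannot be locked on its own.

At these corners the whole linear part of the vector field vanishes and the quadratic coupling is not small, so the analysis of [3] does not apply. To our knowledge, neither the shape of the fan nor the presence of all resonances in it has been established.

In this paper we prove the threshold, and show that the third conclusion is true for small detuning but false near the edge of mutual locking (Theorem 1). Our main result is the asymptotic form of the chart at the corner: a cusp with explicit tangent and exponent (Theorem 2), in which, apart from one corner amplitude, every resonance occupies a positive limiting fraction of the width (Theorem 3). Density of mode locking follows (Theorem 4).

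The limit return maps below are analogous to the saddle-node transition maps of Newhouse, Palis and Takens [8]. The use of asymptotic expansions to distinguish a return map from the identity goes back to Dulac.

## 2. Phase equations and the winding number

The equations of [5, 6] are

$$
\dot\psi_1=-\frac\Delta4-\Omega+\frac\mu2\sin(\psi_2-\psi_1)+b\sin\psi_1,\qquad
\dot\psi_2=\frac\Delta4-\Omega+\frac\mu2\sin(\psi_1-\psi_2). \tag{1}
$$

Here $\mu>0$ is the coupling, $\Delta$ is the mutual detuning, and $b>0$ and $\Omega$ are the amplitude and detuning of the force. The autonomous oscillators are locked for $|\Delta|<2\mu$ and beat for $|\Delta|>2\mu$.

Measure time in units of $2/\mu$ and put

$$
u=\psi_1+\tfrac\pi2,\quad v=\psi_2-\psi_1-\tfrac\pi2,\quad d=\frac\Delta\mu,\quad A=\frac{2b}\mu,\quad S=-\frac{4\Omega}\mu,\quad W=\frac{S+d}2 .
$$

Then

$$
\dot u=F-G,\qquad \dot v=2G-F,\qquad F=S-A\cos u,\quad G=W-\cos v. \tag{2}
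$$

The variables $s=u+v=\psi_2$ and $\sigma=2u+v$ satisfy $\dot s=G$ and $\dot\sigma=F$. Like other oscillator chains [9], the system is reversible: it is invariant under $(u,v)\to(-u,-v)$ with reversal of time. It also has the symmetry

$$
(u,v,S,W,d)\to(\pi-u,\pi-v,-S,-W,-d). \tag{3}
$$

Equilibria exist exactly in the complete synchronization region $P=\{|S|\le A,\ |W|\le1\}$. Outside $P$, either $G$ or $F$ has no zeros. Taking $s$ or $\sigma$ as time then gives an analytic circle diffeomorphism as the return map. Hence the winding number

$$
w=\lim\frac{\psi_1}{\psi_2}=\lim\frac us\in\mathbb R\cup\{\infty\}
$$

exists, is the same for all trajectories, and is continuous in the parameters. The values $0$, $1$ and $\infty$ mean locking of the first oscillator, of the relative phase, and of the second oscillator. We write $T_3$ for the parameter set where $w$ is irrational. There all trajectories are dense, by Denjoy's theorem.

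We use two classical facts.

**(R1)** The rotation number of a lifted circle homeomorphism is continuous and nondecreasing in the map. If $f<g$ pointwise and one of the two rotation numbers is irrational, they are different [10, §11.1].

**(R2)** On a parameter segment outside $P$ along which $w$ is not constant, $T_3$ has positive length. This is Herman's theorem for $C^1$ paths of smooth circle diffeomorphisms with nonconstant rotation number [11].

## 3. Locked and beating autonomous oscillators

**Theorem 1.** *Let $b_*=\max(0,\mu-|\Delta|/2)$. Outside $P$ the following hold.*

1. *If $b\le b_*$, then $w=1$. For each $b>b_*$, every $w\in(0,1)$ occurs, and $T_3$ contains a set of frequencies $\Omega$ of positive measure.*
2. *If $|\Delta|\le0.7\mu$, then $0\le w\le1$ for all $\Omega$ and $b$.*
3. *Finite negative winding numbers occur if and only if $|\Delta|>2\mu$.*
4. *If $1.9\mu\le|\Delta|\le2\mu$, there is a nonempty open set of $(\Omega,b)$ on which $\psi_2$ is bounded and $\psi_1$ drifts.*

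*Proof.* (1) We have $\dot v=d-2\cos v+A\cos u$. If $A\le2-|d|$, then $\dot v\le0$ on $v\equiv0$ and $\dot v\ge0$ on $v\equiv\pi \pmod{2\pi}$. So $v$ is bounded and $w=1$.

Otherwise we may take $d\ge0$ by (3). For $W$ slightly above 1 we have $S=2W-d<A$. Then $\dot u<0$ on $u\equiv0$ while $\dot s>0$, so $w\le0$. As $W\to\infty$, $w\to1$. Continuity and (R2) give the claim.

(2) If $w\notin[0,1]$, by (3) we may assume $u\to+\infty$ and $v\to-\infty$. Put $\nu=S-W$. Crossing $u\equiv0$ to the right requires $A\le\nu+1$. Crossing $v\equiv\pi$ downwards requires $A\ge2+d\ge1.3$. In particular $\nu>0$.

Let $k=\min(1,A/\nu)$ and $\xi=k\cos u$. On the curves $v\equiv\pi+k\sin u$,

$$
\frac d{dt}(v-k\sin u)=d+(2+\xi)\cos(k\sin u)+(A-k\nu)\cos u+kA\cos^2u .
$$

The second term is at least $(2+\xi)(1+\xi^2)/2\ge25/27$. The last two terms sum to at least $-1/(4A)$, because either $A=k\nu$, or $k=1$ and $0\le A-\nu\le1$. Since $-0.7+25/27-1/5.2>0$, these curves cannot be crossed downwards. This is a contradiction.

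(3) For $|d|>2$, the value $S=0$ lies outside $P$ and gives $w=-1$ at $A=0$. So $w<0$ for small $A$.

Now let $|d|\le2$ and suppose $w<0$. By (3) we may assume $u\to+\infty$ and $s\to-\infty$. The lines $v\equiv\pi$ can be reached from above only when $\cos u\le0$. Thus, while $u$ traverses an interval on which $\cos u>0$, $v$ falls by at most $2\pi$, and the net change of $\sigma$ is nonnegative. Since $\dot\sigma<S$ there, $S>0$, and so $W>-1$.

The case $W>1$ would make $s$ increase. As we are outside $P$, it follows that $S>A$, so $\sigma$ strictly increases. Let $t_n$ be the first time at which $v=\pi-2\pi n$. Then $\cos u(t_n)\le0$ and $u(t_{n+1})-u(t_n)>\pi$. The values $u(t_n)$ therefore lie in distinct intervals $[\pi/2,3\pi/2]+2\pi j$. Hence $u(t_n)\ge2\pi n-\text{const}$, and $s(t_n)$ is bounded below, a contradiction.

(4) By (3), take $-2\le d\le-1.9$. Set $S=0.4$, so that $W\le-3/4$, and first let $A=S$. In the plane $(u,Z)$, $Z=-v$, consider the polygon with vertices

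$$
(0,0),\quad(1,\tfrac74),\quad(\pi-\tfrac32,\pi-\tfrac34),\quad(\pi,\pi).
$$

On a side of slope $k$ we have $\dot Z-k\dot u=(1-k)F-(2-k)G$. This is positive on all three sides:

- for $k=7/4$, because $-G\ge\frac34+\cos\frac74>0.57$ and $3F\le1.2(1-\cos1)<0.56$;
- for $k=1$, because $-G\ge\frac34-\cos\frac34>0$;
- for $k=1/2$, because $F-3G\ge0.8\xi^2-3\xi+2.25\ge0.05$, where $\xi=\sin(u/2)$.

These inequalities persist on an open set of nearby parameters with $A<S$. There $\sigma$ can serve as time. The polygon is the graph of a supersolution of $ds/d\sigma=G/F$ on $[0,\pi]$ that vanishes at both ends.

The solution with $s(0)=0$ is odd, so $s(\pi)\le0\le s(-\pi)$. The rotation number $\lim s/\sigma=1/(1+w)$ is therefore nonpositive. By part 3 it is zero. Thus $s$ is bounded and $u\to\infty$. ∎

Part 2 covers the values $\Delta=0.2$, $\mu=0.3$ used in [6]. Parts 3 and 4 show that the feature which separates beats from mutual locking is negative winding, and not locking of the second oscillator.

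## 4. Dynamics at the corner of the complete locking region

We consider the corners

$$
(\Omega_c,b_c)=\Big(\frac\Delta4\mp\frac\mu2,\ \mu\mp\frac\Delta2\Big),\qquad b_c>0 .
$$

There are two for locked oscillators and one for beats. By (3) it suffices to treat $W=1$, $S=A=\beta$, where $\beta=2b_c/\mu=2-d$.

### 4.1. The corner flow

Here $F=\beta(1-\cos u)$ and $G=1-\cos v$. The equilibria are the points of $2\pi\mathbb Z^2$, and $s$ strictly increases on all other trajectories. The lines $u\equiv0$ and $v\equiv0$ are crossed only in the decreasing direction. So every trajectory in the plane is bounded in forward time and tends to an equilibrium. By reversibility the same holds in backward time.

Blow up the origin by $v=tu$, $p=u^2$. From now on $t$ denotes this slope. After division by $u/2$, the field is the analytic system

$$
t'=R(t)+O(p),\qquad p'=2p\,(\beta-t^2+O(p)),\qquad R(t)=t^3+2t^2-\beta t-\beta. \tag{4}
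$$

The direction $u=0$ is not singular. Since $R(-2)>0$, $R(-1)>0$ and $R(0)<0$, the roots of $R$ satisfy $m_2<-2$ and $-1<m_1<0<m_0$. Using $\beta=m_i^2(m_i+2)/(m_i+1)$, we get

$$
\frac{R'(m_i)}{\beta-m_i^2}=\lambda_i-1,\qquad \lambda_i=\frac{2(m_i+1)(m_i+2)}{m_i}.
$$

Write $m=m_0$, $\lambda=\lambda_0$ and $a_i=1/(1-\lambda_i)$. Then $\lambda\ge6+4\sqrt2$ and $\lambda_1,\lambda_2<0$. So $m_0$ is a node with $-\frac1{10}<a_0<0$, and $m_1,m_2$ are saddles with $0<a_1,a_2<1$. Moreover,

$$
\frac{\beta-t^2}{R(t)}=-\sum_i\frac{a_i}{t-m_i},\qquad \sum_i a_i=1. \tag{5}
$$

We use the standard normal forms of hyperbolic planar singular points (Poincaré–Dulac and Sternberg–Chen; see [12, Ch. 2]). Near $(m_i,0)$ there are coordinates $(l,q)$, with $q/p$ smooth and positive, in which up to a change of time

$$
l'=l,\qquad q'=-2a_i\,q\,(1+\varphi). \tag{6}
$$

At a saddle the coordinates are $C^\infty$. If $a_i$ is irrational, then $\varphi=0$. If $2a_i=j/k$ in lowest terms, $\varphi$ is a smooth function of $l^jq^k$ vanishing at zero. At the node $\varphi=0$, and the coordinates are analytic apart from a possible term $q^{n_0}\log q$ in $l$, where $n_0=(\lambda-1)/2>5$.

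The trajectories leaving the origin thus form an open sector, all tangent to $v=mu$ and labelled by $l/q^{n_0}\in\mathbb R$. The sector is bounded by two separatrices, with directions $(-1,|m_2|)$ and $(1,m_1)$. The incoming trajectories are their reflections.

### 4.2. The limit maps

Let $\Sigma_c$ be the line $s=c$, with coordinate $u$. Fix a small $c>0$ such that the outgoing sector lies in $|u|<1$ for $s\le c$. It meets $\Sigma_c$ in an interval $U=(z_-,z_+)$, and the incoming sector meets $\Sigma_{-c}$ in $-U$.

For $W>1$ the return map is $f=\Pi\circ T$. Here $T:\Sigma_c\to\Sigma_{2\pi-c}\cong\Sigma_{-c}$ and $\Pi:\Sigma_{-c}\to\Sigma_c$ follow the flow, and the identification is $v\to v-2\pi$. The rotation number of $f$, in turns, is $w$. As the parameters approach the corner, $T$ converges uniformly to a homeomorphism $T_0$, because $s$ strictly increases and the strip contains no equilibria.

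Let $J=[z_+-2\pi,z_-]$ be the gap between $U-2\pi$ and $U$. At the corner, trajectories through $J$ lie in the forward invariant set $\{u<0,\ v<2\pi,\ s>0\}$. They must tend to $(0,2\pi)$, and within this quadrant only the direction $m$ is available. Hence

$$
T_0(J)\subset-U. \tag{7}
$$

Let $C:U\to\mathbb R$ be an increasing bijection that is affine in $l/q^{n_0}$. Its normalization is fixed in Section 5. For $\tau\in\mathbb R$ define

$$
\Pi_\tau(-z)=C^{-1}(\tau-C(z))\quad(z\in U),\qquad \Pi_\tau(-z_\pm)=z_\mp . \tag{8}
$$

Extend this to commute with translation by $2\pi$, and let $\Pi_\tau$ follow the corner flow at all remaining points. This gives an increasing homeomorphism. Let $\rho(\tau)$ be the rotation number of $f_\tau=\Pi_\tau\circ T_0$.

The value $f_\tau(z)$ is continuous and nondecreasing in $\tau$. It is strictly increasing unless it lies in $J+2\pi\mathbb Z$. By (7), *$f_\tau^2$ is strictly increasing in $\tau$ at every point.* By (R1), $\rho$ is continuous and nondecreasing, and takes each irrational value at most once.

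Inclusion (7) also gives $f_\tau(z_-)>z_-$ and $f_\tau(z_+)<z_++2\pi$, so $0\le\rho\le1$. For $z\in U$ close to $z_-$ we have $T_0(z)\in-U$, and therefore

$$
f_\tau(z)\to z_-<z\qquad(\tau\to-\infty). \tag{9}
$$

Similarly, for $z\in U$ close to $z_+$, $f_\tau(z)\to z_++2\pi>z+2\pi$ as $\tau\to+\infty$. Thus there are finite $\tau_0<\tau_1$ such that $\rho=0$ exactly for $\tau\le\tau_0$ and $\rho=1$ exactly for $\tau\ge\tau_1$.

## 5. Chart of tori near the corner

Keep $d$ fixed and use $\varepsilon=W-1=2(\Omega_c-\Omega)/\mu$ and $A$ as coordinates on the chart.

**Theorem 2.** *Let $m$ be the positive root of $m^2(m+2)=\beta(m+1)$, and put*

$$
\kappa=\frac{\lambda+1}2=m+\frac2m+\frac72 .
$$

*There is a function $A_*(\varepsilon)=\beta+\frac m{m+1}\varepsilon+O(\varepsilon^2)$ with the following properties near the corner and outside $P$. For $\varepsilon\le0$, $w=1$. For $\varepsilon>0$ put $\tau=(A_*(\varepsilon)-A)/\varepsilon^\kappa$. Then, as $\varepsilon\to0$:*

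1. *$w=\rho(\tau)+o(1)$, uniformly in $A$.*
2. *$w=0$ for $\tau\le\tau_0-o(1)$, and $w=1$ for $\tau\ge\tau_1+o(1)$.*
3. *If $0<j/n<1$ and $\rho^{-1}(j/n)=[\tau^-,\tau^+]$, the set of $\tau$ with $w=j/n$ contains $[\tau^-+o(1),\tau^+-o(1)]$ and is contained in $[\tau^--o(1),\tau^++o(1)]$.*

*In particular, the domain $0<w<1$ has width $(\tau_1-\tau_0+o(1))\,\varepsilon^\kappa$ in $A$.*

*Proof.* **Step 1: $0\le w\le1$ near the corner.** Take a small closed disc $V$ about the origin. The points of $\partial V$ whose backward corner trajectory stays in $V$ form a compact subset of $\{s>0\}$. Let $E\subset\partial V\cap\{s>0\}$ be a compact neighbourhood of this subset.

Outside $P$ every trajectory leaves $V$. The exit time diverges as the initial point approaches the origin and the parameters approach the corner. So for a smaller disc $V'$ and nearby parameters, trajectories from $V'$ exit through $E$.

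Corner trajectories from $E$ stay in $\{u<2\pi,\ v<2\pi,\ s>0\}$, so they tend to $(2\pi,0)$, $(0,2\pi)$ or $(2\pi,2\pi)$. By compactness, for nearby parameters every trajectory from $E$ visits one of the three corresponding translates of $V'$. Iterating gives $s\to+\infty$ and $0\le w\le1$.

If $\varepsilon\le0$, then $F>0$ outside $P$, so $\dot v<0$ on $v\equiv0$. Thus $v$ is bounded above and $w=1$.

**Step 2: estimates in the bottleneck.** Put

$$
\theta=\frac1{m+1},\quad y=u-\theta s,\quad \delta=\beta+m\theta\varepsilon-A,\quad r(s)^2=\varepsilon+\tfrac12(m\theta s)^2 .
$$

Then $v=m\theta s-y$ and $dy/ds=X=N/G$, where

$$
N=\delta\cos u+(\beta+m\theta\varepsilon)(1-\cos u)-(1+\theta)(1-\cos v).
$$

Work in the region $0\le s\le c$, $|y|\le r^2$, $|\delta|\le\varepsilon^{7/4}$, with small $\varepsilon\ge0$. There $G=r^2+O(r^3)$ and $G_y=O(r)$. Since $\beta=(1+\theta)m^2$,

$$
N=\delta\cos u+(m+2)\,y\left(m\theta s+\tfrac{m-1}2y\right)+O(r^4),
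$$

and the remainder has $y$-derivative $O(r^3)$. As $(m+2)m\theta s/r^2=\lambda r'/r$, we obtain

$$
X=\lambda\frac{r'}ry+\frac\delta{r^2}+O(r^2),\qquad X_y=\lambda\frac{r'}r+O(1),\qquad X_\delta=\frac{1+O(r)}{r^2}. \tag{10}
$$

The constants do not depend on small $c$. For $\xi\ge s$, $r(\xi)$ is comparable to $r(s)+\xi-s$. Hence

$$
\int_s^c\Big(\frac{r(s)}{r(\xi)}\Big)^\lambda r(\xi)^j\,d\xi=O\big(r(s)^{j+1}\big)\qquad(j<\lambda-1). \tag{11}
$$

Integrate backwards from $|y(c)|\le(m\theta c)^2/4$. While the solution stays in the region,

$$
y(s)=\Big(\frac{r(s)}{r(c)}\Big)^\lambda y(c)-\delta\int_s^c\Big(\frac{r(s)}{r(\xi)}\Big)^\lambda\frac{d\xi}{r(\xi)^2}+O\big(r(s)^3\big). \tag{12}
$$

This gives $|y|\le r^2\big(\frac12+O(\varepsilon^{1/4}+r)\big)<r^2$ for small $c$ and $\varepsilon$. So the solution stays in the region down to $s=0$. At the corner this shows that $\theta c\in U$.

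For $\varepsilon>0$, let $Y(z)$ be the value of $u$ at $s=0$ on the trajectory through $z\in\Sigma_c$. Put

$$
k=\int_0^\infty\big(1+\tfrac12m^2\theta^2\xi^2\big)^{-1-\lambda/2}d\xi .
$$

From (10)–(12) and the variational equation in $\delta$,

$$
Y(\theta c)=-(k+o(1))\,\delta\,\varepsilon^{-1/2}+O(\varepsilon^{3/2}),\qquad \partial_\delta Y(\theta c)=-(k+o(1))\,\varepsilon^{-1/2}.
$$

So $Y(\theta c)$ vanishes at a unique $\delta_*(\varepsilon)=O(\varepsilon^2)$. Define $A_*=\beta+m\theta\varepsilon-\delta_*$, so that $\delta=\delta_*+\tau\varepsilon^\kappa$. For bounded $\tau$,

$$
\varepsilon^{-\lambda/2}\,Y(\theta c)=-k\tau+o(1). \tag{13}
$$

The variational equation in $z$ gives

$$
\varepsilon^{-\lambda/2}\,\partial_zY=r(c)^{-\lambda}\exp\Big(-\int_0^c\big(X_y-\lambda r'/r\big)\,ds\Big).
$$

The integrand is bounded by (10) and converges for each $s>0$. By dominated convergence, the right side tends boundedly to the positive quantity $\lim_{s\to0}r^{-\lambda}\partial_zy(s;z)$, computed at the corner. Integrating in $z$ and adding (13), we get

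$$
\varepsilon^{-\lambda/2}\,Y(z)=k\,(2C(z)-\tau)+o(1),\qquad C(z):=\frac1{2k}\lim_{s\to0}\frac{y(s;z)-y(s;\theta c)}{r(s)^\lambda}\bigg|_{\varepsilon=\delta=0}. \tag{14}
$$

This extends to every $z\in U$. Indeed, the corner trajectories through $z$ and $\theta c$ satisfy $y=O(s^3)$ by (6). They therefore enter the initial window at some smaller section $\Sigma_{c'}$. We apply the estimate for $\partial_zY$ there, and use continuous dependence between $\Sigma_{c'}$ and $\Sigma_c$.

Near the node, $(y/s,s^2)$ are smooth coordinates for (4). Two curves $l=\text{const}\cdot q^{n_0}$ thus differ in $y$ asymptotically by a fixed multiple of $s^\lambda$ times the difference of their labels. So $C$ is affine in $l/q^{n_0}$, and (14) fixes the normalization left open in Section 4.

**Step 3: convergence of return maps.** By reversibility, $\Pi(-z')=z$ if and only if $Y(z)=-Y(z')$. In the limit (14) this becomes $C(z)+C(z')=\tau$. Since $Y$ is increasing and $C$ maps $U$ increasingly onto $\mathbb R$, we get $\Pi\to\Pi_\tau$ on $-U$. Off $-\overline U+2\pi\mathbb Z$, convergence follows from continuous dependence.

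Monotone lifts that converge on a dense set to a continuous limit converge uniformly. The argument also applies along convergent sequences of $\tau$. Thus $f\to f_\tau$ uniformly for bounded $\tau$, and (R1) gives part 1 for bounded $\tau$.

If $\tau^-<\tau<\tau^+$, evaluate $f_\tau^{2n}(z)-z-4\pi j$ at periodic points of $f_{\tau^-}$ and $f_{\tau^+}$. By strict monotonicity in $\tau$ it takes both signs. This persists for $f$ and forces $w=j/n$.

In the same way, $f_\tau^2(z)<z$ for some $z$ if $\tau<\tau_0$, and $f_\tau^2(z)>z+4\pi$ for some $z$ if $\tau>\tau_1$. Together with Step 1 and part 1, this proves parts 2 and 3 for bounded $\tau$.

**Step 4: large $|\tau|$.** By (9), choose $\bar\tau$ and $z$ with $T_0(z)\in-U$ and $f_{\bar\tau}(z)<z$. Take any parameters near the corner with $\tau\le\bar\tau$. Let $\bar\Pi$ be the passage map for the same $\varepsilon$ and the value $\bar\tau$.

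The trajectory defining $\bar\Pi(T(z))$ stays in $|u|<\pi/2$, by Steps 2 and 3. In this strip $X_\delta=\cos u/G>0$ for all $\delta$. So this trajectory is a supersolution of the actual equation, and

$$
f(z)\le\bar\Pi(T(z))\to f_{\bar\tau}(z)<z .
$$

Hence $w=0$ by Step 1. Large positive $\tau$ is treated in the same way, with $z$ near $z_+$. ∎

In the original variables the cusp is tangent to the ray

$$
b=b_c+\frac m{m+1}\,|\Omega-\Omega_c| .
$$

For $\Delta=0.2$, $\mu=0.3$ the corners have $\beta=8/3$ and $\beta=4/3$, which gives $\kappa\approx6.33$ and $\kappa\approx6.57$. For two uncoupled saddle-nodes on circles, by contrast, the intermediate winding numbers fill a whole quadrant [3, §2].

## 6. Resonant two-frequency tori

**Theorem 3.** *If $\beta\ne4/3$, then $\tau^-<\tau^+$ for every rational $j/n\in(0,1)$. Thus $\rho$ is a devil's staircase, and the tongue $w=j/n$ has width $(c_{j/n}+o(1))\,\varepsilon^\kappa$ with $c_{j/n}>0$.*

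Every chart has a corner with $\beta=2+|\Delta|/\mu\ge2$. So for all $\Delta$ and $\mu$, every rational $w\in(0,1)$ occurs on an open set of $(\Omega,b)$.

*Proof.* Suppose $\tau^-=\tau^+=\tau$, with $j/n$ in lowest terms. Then $f_\tau^n(z)=z+2\pi j$ for all $z$. Otherwise a strict inequality at one point would persist, and by monotonicity the plateau would extend to one side. We show that the two sides of a separatrix are incompatible with this identity.

**Step 1: the singular passage.** Let $\zeta=\Phi(\eta)$ be the germ of the passage $-z_+\mapsto z_-$ in (8), taken between transversals $q=\text{const}$ to the separatrices of $m_1$ and $m_2$. The coordinates $\eta,\zeta$ are multiples of $l$, positive on the side of the node sectors. By reversibility, the passage $-z_-\mapsto z_+$ is $\Phi^{-1}$ in the reflected coordinates, which have the opposite orientation.

All other transitions between transversals are smooth diffeomorphisms, including $C\mapsto\tau-C$. In one period, the orbit of $z_-$ makes the first singular passage once and the second at most once. Its return germ is the identity, so one of the following holds:

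- **(a)** $\Phi$ is a smooth diffeomorphism;
- **(b)** $g_2\circ\Phi=\Phi\circ g_1$ for smooth orientation-reversing germs of diffeomorphisms $g_1,g_2$.

**Step 2: expansion of $\Phi$.** Put $h(t)=\prod_i|t-m_i|^{a_i}$ and $H=|u|\,h(t)$. By (5), $H$ is a first integral of the quadratic part of the corner field. For the full field,

$$
\frac{d\log|u|}{dt}=\frac{1-G/F}{(2+t)G/F-(1+t)},\qquad \frac GF=\frac{t^2}\beta\Big(1-\frac{t^2-1}{12}\,p+O(p^2)\Big).
$$

At $p=0$, the derivative of the first fraction with respect to $G/F$ is $-\beta^2/R^2$. Hence, away from the roots of $R$,

$$
\frac{dH^{-2}}{dt}=-\Theta(t)+O(p),\qquad \Theta=\frac{\beta\,t^2(t^2-1)}{6\,h^2R^2}. \tag{15}
$$

The form $\Theta\,dt$ is regular at $t=\infty$, and (15) continues through that direction in the coordinates $(1/t,v^2)$.

Near $m_i$, let $x_i=\text{const}/(q\,|l|^{2a_i})$. Choose the constant so that at fixed $t\ne m_i$

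$$
x_i=H^{-2}+\chi_i(t)+O(p).
$$

One constant serves on both sides of $m_i$. The function $\chi_i$ is $|t-m_i|^{-2a_i}(t-m_i)^{-1}$ times a smooth function. Scale $\eta$ and $\zeta$ so that $x_1=|\eta|^{-2a_1}$ and $x_2=|\zeta|^{-2a_2}$ on the transversals.

Assume first that $a_1,a_2\ne\frac12$. At a saddle, (6) gives $x_i'=2a_i\varphi x_i=O(1/x_i)$, since any rational $2a_i$ has denominator at least 2. The passage takes time $O(\log x_i)$, so $x_i$ changes by $o(1)$ as $\eta\to0$.

At the node, $x_0$ is a multiple of $|l/q^{n_0}|^{1/n_0}$ and is conserved by the flow. The gluing (8) changes the large quantity $|l/q^{n_0}|$ by a constant. Since $n_0>1$, it changes $x_0$ by $o(1)$.

Comparison with (15) shows that $\chi_i'=\Theta$. As $2a_i\notin\mathbb Z$, the expansion of $\chi_i$ at $m_i$ has no constant term. So on passing from $m_i$ to a neighbouring root $m_{i'}$,

$$
x_{i'}-x_i\to-\,\mathrm{f.p.}\!\int_{m_i}^{m_{i'}}\Theta\,dt,
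$$

where f.p. denotes Hadamard's finite part.

For $\eta<0$ the slope $t$ runs down from $m_1$ to $m_2$. For $\eta>0$ it runs up from $m_1$, through $m_0$ and $\infty$, to $m_2$. Therefore, as $\eta\to\pm0$,

$$
|\Phi(\eta)|^{-2a_2}=|\eta|^{-2a_1}+K_\pm+o(1),\qquad K_--K_+=\mathrm{f.p.}\!\int_{\mathbb R}\Theta\,dt. \tag{16}
$$

**Step 3: $K_+\ne K_-$.** Let $M_k=\mathrm{f.p.}\int_{\mathbb R}t^kh^{-2}R^{-2}\,dt$ for $0\le k\le6$. For $0\le k\le5$, the function $t^k/(h^2R)$ has equal limits at $\pm\infty$, so the finite-part integral of its derivative vanishes. By (5) this says

$$
(k-5)M_{k+2}+(2k-4)M_{k+1}+(3-k)\beta M_k-k\beta M_{k-1}=0. \tag{17}
$$

The equations with $k\le4$ express all moments through $M_1$ and $M_2$. The one with $k=5$ then gives $(2\beta+9)M_2+(5\beta+12)M_1=0$. So for some number $M$, the vector $(M_0,\dots,M_6)$ equals

$$
M\Big(\tfrac{17\beta+24}{3\beta},\ -2\beta-9,\ 5\beta+12,\ -\tfrac{12\beta^2+101\beta+96}{12},\ \beta(3\beta+10),\ -\tfrac{\beta(9\beta+16)}2,\ \tfrac{\beta^2(3\beta+17)}3\Big).
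$$

In particular,

$$
K_--K_+=\frac\beta6(M_4-M_2)=\frac\beta6\,(3\beta-4)(\beta+3)\,M. \tag{18}
$$

If $M=0$, then $\mathrm{f.p.}\int h^{-2}dt=0$, because $R^2$ has degree 6. However,

$$
\mathrm{f.p.}\!\int_{\mathbb R}\frac{dt}{h^2}=\frac4\pi\prod_{i=0}^2\Gamma(1-2a_i)\,\sin(\pi a_i)\,|m_{i+1}-m_{i+2}|^{2a_i-1}\ne0,
$$

with indices modulo 3. To verify this classical formula, first take exponents with $\sum a_i=1$ and all $a_i<\frac12$. A Möbius substitution turns each of the three arcs between the roots into Euler's beta integral. The three terms are summed by the reflection formula and the identity $\sum\sin2\pi a_i=4\prod\sin\pi a_i$. The finite part is the analytic continuation in the exponents.

Thus $M\ne0$, and (18) gives $K_+\ne K_-$.

**Step 4: the case $a_i=\frac12$.** Since $a_1+a_2>1$, this happens for at most one saddle. There $\varphi=L\,lq+O(l^2q^2)$. If $L=0$, then $\chi_i'=\Theta$ as before, so the meromorphic germ $\operatorname{sgn}(t-m_i)\,\Theta$ has zero residue at $m_i$.

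The residues of $\operatorname{sgn}(t-m_i)\,t^kh^{-2}R^{-2}$ also satisfy (17). They do not all vanish, because $\operatorname{sgn}(t-m_i)\,h^{-2}$ has a simple pole. The computation (18) then shows that the residue of $\operatorname{sgn}(t-m_i)\,\Theta$ is nonzero. Hence $L\ne0$.

Now $x_i'=L\operatorname{sgn}l+O(1/x_i)$ during a time $\log x_i+O(1)$. So (16) holds with $K_\pm+o(1)$ replaced by $\pm L'\log|\eta|^{-2a_1}+O(1)$, where $L'\ne0$.

**Step 5: contradiction.** For $0<a<1$ and a smooth germ of a diffeomorphism $g$,

$$
|g(\eta)|^{-2a}=|g'(0)|^{-2a}|\eta|^{-2a}+\text{const}\cdot\eta\,|\eta|^{-2a}+o(1).
$$

This contains no logarithm, and no constant term if $a\neq\frac12$. So (a) contradicts Steps 3 and 4.

In case (b), expand $|g_2\circ\Phi|^{-2a_2}=|\Phi\circ g_1|^{-2a_2}$ in $x=|\eta|^{-2a_1}$. The leading terms give $|g_2'(0)|^{-2a_2}=|g_1'(0)|^{-2a_1}=:\gamma>0$. Since $g_1$ exchanges the two sides, the constant terms give $\gamma K_+=K_-$ and $\gamma K_-=K_+$. These force $K_+=K_-$, contrary to Step 3. In the case of Step 4, the logarithmic terms give $\gamma L'=-L'$, which is also impossible. ∎

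Analyticity carries this local result to parameters far from the corner.

**Theorem 4.** *In the open subset of $(\Omega,b,\Delta)$-space where $0<w<1$, the points near which $w$ is constant and rational are dense. The part of $T_3$ in this subset is nowhere dense and has positive volume in every neighbourhood of each of its points.*

*Proof.* By (3) we may assume $u,v\to+\infty$. Crossing $u\equiv0$ and $v\equiv0$ requires $\min G<\min F<2\min G$. So $F$ and $G$ are positive. Put $\alpha=(A/S,\,1/W)\in(0,1)^2$ and $\Lambda=S/W>0$. Then

$$
\frac{du}{ds}=\Lambda\,\frac{1-\alpha_1\cos u}{1-\alpha_2\cos(s-u)}-1 .
$$

Fix $j/n\in(0,1)$. The function $f^n(z)-z$ has positive derivative in $\Lambda$ and runs from $-2\pi n$ to $+\infty$. So $f^n(z)=z+2\pi j$ has a unique solution $\Lambda_z(\alpha)$, analytic on the whole square.

By Theorem 3 and Step 3 of the proof of Theorem 2, $f^n(z)-z-2\pi j$ takes both signs for some parameters. Hence $\Lambda_z\not\equiv\Lambda_{z'}$ for some $z,z'$. By analyticity, $\Lambda_z\ne\Lambda_{z'}$ for a dense set of $\alpha$. For $\Lambda$ strictly between these values, $f^n(z)-z-2\pi j$ takes both signs as a function of $z$, so $w=j/n$ on a neighbourhood.

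Now take any ball in $\{0<w<1\}$. Either $w$ is a rational constant on it, or it contains a point of $T_3$. In the second case, (R1) shows that $w$ is nonconstant on a short $\Lambda$-segment through that point. Choose $j/n$ strictly between the end values, and move $\alpha$ slightly so that $\Lambda_z\ne\Lambda_{z'}$. Both values lie in the segment, so the ball contains an open set with $w=j/n$.

Finally, (R2) applies to all nearby parallel segments. Fubini's theorem gives the positive volume. ∎

## 7. Conclusion

Near the corners considered here, the transition from locking of the relative phase to locking of the first oscillator is confined to a cusp of order $\kappa=m+2/m+7/2$. The exponent depends on $\Delta/\mu$. The chart inside the cusp is governed by the one-parameter family of circle homeomorphisms $f_\tau$. For $b_c\ne2\mu/3$, every resonance takes a positive limiting share of the width. In the three-parameter domain $0<w<1$, three-frequency tori form a nowhere dense set of positive measure. Locking of the undriven oscillator alone begins before the autonomous oscillators start to beat, whereas negative winding numbers occur exactly in the regime of beats.

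All results concern the phase equations (1), and we have not transferred them to the van der Pol system. Three further questions are left open. At $b_c=2\mu/3$, which is the lower corner for $\Delta=0.2$, $\mu=0.3$, Theorem 2 holds but the coefficient (18) vanishes, so our proof of Theorem 3 does not apply. The onset of locking of the second oscillator is located only between $|\Delta|=0.7\mu$ and $1.9\mu$. The structure of resonances outside $0\le w\le1$, including those near the second corner in the regime of beats, is not treated.
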